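\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\DeclareMathOperator{\GCD}{GCD}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\wcK}{\widehat{\cK}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sums over irreducible polynomials]{Sums over irreducible polynomials, from an Euler product modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Speyer's theorem, conjectured in characteristic two by Thakur, that certain $T^{-1}$-adic sums over the irreducible polynomials of $\FF_q[T]$ are rational functions. The proof expands one Euler product modulo $p^2$ and compares the roots of two polynomials. Its only prerequisites are unique factorization and the fundamental theorem of symmetric polynomials.
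\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of a family of identities found by Thakur and Speyer. The first member of the family says that, as $P$ runs through the irreducible polynomials of $\FF_2[T]$,
\begin{equation} \label{first}
\sum_P \frac{1}{P-1} = 0
\end{equation}
in the ring of power series in $T^{-1}$. One can watch the cancellation begin:
\[ \frac{1}{T+1} + \frac{1}{T} + \frac{1}{T^2+T} = 0, \qquad \frac{1}{T^3+T} + \frac{1}{T^3+T^2} = T^{-4} + T^{-6} + \cdots, \]
and the three irreducible quartics then remove the term $T^{-4}$.

Our model is the classical evaluation, with $r$ running over prime numbers,
\[ \prod_r \left( 1 + \frac{2}{r^2-1} \right) = \frac{\zeta(2)^2}{\zeta(4)} = \frac{5}{2}. \]
This product is rational because the powers of $\pi$ cancel. The same cancellation occurs for polynomials, and there we can also work modulo $4$, where a product $\prod (1+2a_i)$ collapses to $1 + 2 \sum a_i$.

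To state the results, fix a power $q$ of a prime $p$, and put $\cK = \FF_q(T)$ and $\wcK = \FF_q((T^{-1}))$. We write $\cA_1$ for the set of monic polynomials in $\FF_q[T]$, $\cP$ for the set of irreducible ones, and $\cP_1 = \cP \cap \cA_1$. Limits in $\wcK$ are $T^{-1}$-adic. Bold letters are reserved for symmetric functions. In characteristic two, the theorem reads as follows.

\begin{theorem}[Speyer] \label{main2}
Suppose that $p=2$ and that $k$ is a positive multiple of $q-1$. Then $\sum_{P \in \cP_1} 1/(P^k-1)$ belongs to $\cK$.
\end{theorem}

For arbitrary $p$, let $G_p(U)$ be the rational function determined by
\begin{equation} \label{defG}
\frac{1-U^p}{(1-U)^p} = 1 + p \, G_p(U).
\end{equation}
Since $(1-U)^p \equiv 1-U^p \bmod p$, its Taylor series lies in $U \ZZ[[U]]$, and can be evaluated at $1/P^k$. We have $G_2(1/X) = 1/(X-1)$, so Theorem~\ref{main2} is a special case of the main theorem:

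\begin{theorem}[Speyer] \label{main}
If $k$ is a positive multiple of $q-1$, then
\[ \sum_{P \in \cP_1} G_p(1/P^k) \in \cK . \]
\end{theorem}

The condition on $k$ disappears when non-monic polynomials are allowed.

\begin{cor}[Speyer] \label{notMonic}
We have $\sum_{P \in \cP} G_p(1/P^k) \in \cK$ for every $k \geq 1$.
\end{cor}

\begin{proof}
Put $g = \GCD(k,q-1)$ and $d = (q-1)/g$, and let $\omega$ be a primitive complex $d$-th root of unity. As $p \nmid d$, equation~\eqref{defG} gives
\[ \prod_{i=1}^d \bigl( 1 + p\, G_p(\omega^i U) \bigr) = \frac{1-U^{dp}}{(1-U^d)^p} = 1 + p\, G_p(U^d). \]
Expanding modulo $p^2$ shows that $\sum_i G_p(\omega^i U) \equiv G_p(U^d) \bmod p$. Map $\ZZ[\omega]$ to $\FF_q$ by sending $\omega$ to an element of order $d$. As $c$ ranges over $\FF_q^{\times}$, the power $c^{-k}$ takes each value $\omega^i$ exactly $g$ times. So our sum equals $g \sum_{P \in \cP_1} G_p(1/P^{kd})$, and $q-1$ divides $kd$.
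\end{proof}

We also recover Speyer's evaluations, including~\eqref{first}, in a few lines.

\begin{theorem}[Speyer] \label{explicit}
For $k = (q-1)\ell$, we have
\[ \sum_{P \in \cP_1} G_p(1/P^k) = \begin{cases} 0 & \text{if } 1 \leq \ell \leq q/p, \\[1mm] \ell \, \dfrac{T^q-T}{T^{q^2}-T} & \text{if } q/p < \ell \leq 2q/p. \end{cases} \]
\end{theorem}

\subsection{History of the problem}
Thakur~\cite{Thakur} conjectured~\eqref{first} and Theorem~\ref{main2} with the support of extensive computation. He viewed the sums as logarithmic derivatives of a deformed Euler product. After Tao posted the question on the Polymath blog~\cite{polymath}, Speyer~\cite{Speyer} found the function $G_p$ and proved all the statements above. His is the only earlier proof known to us; the further results in the updates to~\cite{Thakur} follow his method.

Speyer's proof starts from a sum over $p$-tuples of polynomials modulo rotation. He extracts the greatest common divisor of each tuple and introduces a function $\psi$ counting coprime tuples with a given product. He shows that $\psi$ is multiplicative, uses a free group action to prove that $\psi(B)$ is divisible by $p^2$ whenever $B$ has two distinct prime factors, and computes $\psi$ on prime powers. He also quotes the product formula for the Carlitz exponential, whose period lies in an extension of $\wcK$.

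Here all of the counting is replaced by the single line~\eqref{euler}, and what is needed of Carlitz's theory is derived inside $\wcK$ from the polynomial identity~\eqref{finite}. The complete proof of Theorem~\ref{main} consists of Sections~\ref{sec carlitz} and~\ref{sec rational}. A reader who grants Carlitz's formula, as~\cite{Speyer} does, may skip the proof in Section~\ref{sec carlitz}.

Several ideas are borrowed. Proposition~\ref{formula} is \cite[Proposition 3.1]{Speyer}, and the plan of deducing rationality from it through symmetric functions is Speyer's. The product in~\eqref{euler} is, after the fact, the Dirichlet series of his $\psi$, and its local factor occurs at the end of his count. Proposition~\ref{carlitz} is due to Carlitz~\cite{Carlitz}. Obtaining a functional equation by comparing zeros is a standard device for Drinfeld modules; see~\cite[Chapters 3 and 4]{Goss}. A lift of the Goss zeta function and its Euler product to characteristic zero was used, for another purpose, by Cornelissen, Kontogeorgis and van der Zalm~\cite{CKZ}.

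\section{The Carlitz product, and symmetric functions} \label{sec carlitz}

Set $D_0 = 1$ and $D_j = (T^{q^j}-T) D_{j-1}^q$ for $j \geq 1$.

\begin{prop}[Carlitz] \label{carlitz}
There is a nonzero $\theta \in \wcK$ such that the elements $x_A = 1/(\theta A^{q-1})$ satisfy
\[ \prod_{A \in \cA_1} (1 - x_A Y) = \sum_{j \geq 0} \frac{Y^{(q^j-1)/(q-1)}}{D_j} . \]
\end{prop}

\begin{proof}
Let $\cV_n$ be the vector space of polynomials of degree less than $n$, and put
\[ E_n(Z) = Z \prod_{0 \neq A \in \cV_n} (1 - Z/A), \qquad w_n = E_n(1/T) \neq 0 . \]
Up to a constant factor, $E_n(Z)$ is $\prod_{A \in \cV_n} (Z-A)$. Hence $E_n(Z+A) = E_n(Z)$ and $E_n(cZ) = c E_n(Z)$ for $A \in \cV_n$ and $c \in \FF_q$. In particular, $E_n(A + c/T) = c w_n$. It follows that
\begin{equation} \label{finite}
E_{n+1}(TZ) = T E_n(Z) - T w_n^{1-q} E_n(Z)^q ,
\end{equation}
because both sides have degree $q^{n+1}$, vanish at the $q^{n+1}$ points $A + c/T$, and have linear term $TZ$.

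Let $n \to \infty$. Since $1/A \to 0$, the $E_n$ converge coefficientwise to a series $E(Z) = \sum_{m \geq 1} a_m Z^m$ with $a_1 = 1$, and the $w_n$ converge to some $w = T^{-1} + \cdots \neq 0$. With $\theta = -T w^{1-q}$, equation~\eqref{finite} becomes $E(TZ) = T E(Z) + \theta E(Z)^q$. That is,
\[ (T^m - T) \, a_m = \theta \, a_{m/q}^q , \]
where $a_{m/q}$ means $0$ if $q \nmid m$. By induction, $a_{q^j} = \theta^{(q^j-1)/(q-1)}/D_j$ and all other $a_m$ vanish. Finally, $\prod_{c \in \FF_q^{\times}} (1 - Z/(cA)) = 1 - Z^{q-1}/A^{q-1}$, so $E(Z)/Z$ is the product in the statement, with $Y = \theta Z^{q-1}$.
\end{proof}

Write $\be_m$ for the elementary symmetric functions of $X_1, X_2, \ldots$, and $\bp_m = \sum X_i^m$. The fundamental theorem of symmetric polynomials says that the ring of symmetric functions with integer coefficients is the polynomial ring $\ZZ[\be_1, \be_2, \ldots]$; see \cite[I.2]{Macdonald}. Since $x_A \to 0$, evaluation at the family $(x_A)_{A \in \cA_1}$ is a homomorphism from this ring to $\wcK$. By Proposition~\ref{carlitz}, it sends every $\be_m$ into $\cK$. Thus:

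\begin{cor} \label{key}
Every symmetric function with integer coefficients takes a value in $\cK$ at $(x_A)_{A \in \cA_1}$.
\end{cor}

\section{Proof of rationality} \label{sec rational}

Following Speyer, put $\bg_p = (\bp_1^p - \bp_p)/p$. This symmetric function has integer coefficients.

\begin{prop} \label{formula}
For every $k \geq 1$,
\[ \sum_{P \in \cP_1} G_p(1/P^k) = \frac{\bg_p(1/A^k)_{A \in \cA_1}}{\bp_p(1/A^k)_{A \in \cA_1}} . \]
\end{prop}

\begin{proof}
Take an indeterminate $U_P$ for each $P \in \cP_1$, and put $U_A = \prod U_P^{r_P}$ when $A = \prod P^{r_P}$. We work in the ring of all formal sums $\sum_{A \in \cA_1} n_A U_A$ with $n_A \in \ZZ$. Infinite products over $P$ cause no difficulty, since the coefficient of $U_A$ involves only the $P$ that divide $A$. Unique factorization gives $\sum_A U_A = \prod_P (1-U_P)^{-1}$ and $\sum_A U_A^p = \prod_P (1-U_P^p)^{-1}$. So, by~\eqref{defG},
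\begin{equation} \label{euler}
\frac{\left( \sum_A U_A \right)^p}{\sum_A U_A^p} = \prod_P \bigl( 1 + p\, G_p(U_P) \bigr) \equiv 1 + p \sum_P G_p(U_P) \pmod{p^2}.
\end{equation}
Subtract $1$ and divide by $p$, to get $\bg_p(U_A)/\bp_p(U_A) \equiv \sum_P G_p(U_P) \bmod p$. Now substitute $U_A = 1/A^k$. As $1/A^k \to 0$, this is a ring homomorphism to $\FF_q[[T^{-1}]]$. It kills $p$, and it sends the unit $\bp_p(U_A)$ to a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $k = (q-1)\ell$, so that $1/A^k = \theta^{\ell} x_A^{\ell}$. Both $\bg_p$ and $\bp_p$ are homogeneous of degree $p$, so $\theta$ cancels from Proposition~\ref{formula}:
\begin{equation} \label{ratio}
\sum_{P \in \cP_1} G_p(1/P^k) = \frac{\bg_p(x_A^{\ell})_{A \in \cA_1}}{\bp_p(x_A^{\ell})_{A \in \cA_1}} .
\end{equation}
The numerator and denominator lie in $\cK$ by Corollary~\ref{key}.
\end{proof}

\section{Vanishing}

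To evaluate~\eqref{ratio}, we first discard the $\be_m$ that vanish at $(x_A)$. Consider the homomorphism $\ZZ[\be_1, \be_2, \ldots] \to \ZZ[y_1, y_2, \ldots]$ that sends the series $\sum_m (-1)^m \be_m Y^m = \prod_i (1 - X_i Y)$ to $1 - \sum_{j \geq 1} y_j Y^{(q^j-1)/(q-1)}$. Let $s_m$ be the image of $\bp_m$. Taking logarithms, we find
\begin{equation} \label{log}
\sum_{m \geq 1} \frac{s_m Y^m}{m} = - \log \left( 1 - y_1 Y - y_2 Y^{q+1} - y_3 Y^{q^2+q+1} - \cdots \right).
\end{equation}
By Proposition~\ref{carlitz}, evaluation at $(x_A)$ is this homomorphism followed by $y_j \mapsto -1/D_j$. Since $s_{p\ell} \equiv s_{\ell}^p \bmod p$, equation~\eqref{ratio} says that
\begin{equation} \label{recipe}
\sum_{P \in \cP_1} G_p(1/P^{(q-1)\ell}) = \left. \frac{(s_{\ell}^p - s_{p\ell})/p}{s_{\ell}^p} \right|_{y_j = -1/D_j} ,
\end{equation}
where the division by $p$ takes place in $\ZZ[y_1, y_2, \ldots]$.

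For $m \leq q$, equation~\eqref{log} gives $s_m = y_1^m$. So the numerator of~\eqref{recipe} is zero when $p\ell \leq q$, which is the first case of Theorem~\ref{explicit}. \qed

\begin{remark}
Identity~\eqref{first} does not even need Section~\ref{sec carlitz}. For $q=2$ and $k=1$, the numerator in Proposition~\ref{formula} is the sum of $1/(AB)$ over unordered pairs of distinct nonzero polynomials. These pairs fall into triples $\{A,B\}$, $\{B,C\}$, $\{C,A\}$ with $A+B+C=0$, and each triple contributes $(A+B+C)/(ABC) = 0$.
\end{remark}

\section{Values for small $k$}

Modulo $Y^{2q+1}$, the right side of~\eqref{log} is $-\log(1-y_1 Y) + y_2 Y^{q+1}/(1-y_1 Y)$. Hence
\[ s_m = y_1^m + m \, y_2 \, y_1^{m-q-1} \qquad \text{for } q < m \leq 2q. \]
If $q < p\ell \leq 2q$, then $\ell \leq q$ and $s_{\ell} = y_1^{\ell}$, so the fraction in~\eqref{recipe} is $-\ell y_2/y_1^{q+1}$. As $(-1)^{q+1} = 1$ in $\FF_q$, its value is
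\[ \ell \, \frac{D_1^{q+1}}{D_2} = \ell \, \frac{T^q-T}{T^{q^2}-T} . \]
This is the second case of Theorem~\ref{explicit}. \qed

We end with an example outside this range, conjectured by Thakur and first proved in~\cite{Speyer}. Take $q=2$ and $\ell=3$. From~\eqref{log}, we have $s_3 = y_1^3 + 3y_2$ and $s_6 = y_1^6 + 6 y_1^3 y_2 + 3 y_2^2$, so $(s_3^2 - s_6)/2 = 3y_2^2$. In $\FF_2[T]$ we have $D_2 = D_1^4 + D_1^3$, and therefore
\[ \sum_{P \in \cP_1} \frac{1}{P^3-1} = \left( \frac{1/D_2}{1/D_1^3 + 1/D_2} \right)^2 = \left( \frac{D_1^3}{D_2 + D_1^3} \right)^2 = \frac{1}{T^4+T^2} . \]

\end{document}
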